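\documentclass{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{frontmatter}

\title{The size of the Boyer--Moore automaton for random patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boyer--Moore automaton, introduced by Knuth, Morris and Pratt
[SIAM J.\ Comput.\ 6, 1977], is the variant of the Boyer--Moore
algorithm that remembers every character read in the current window.
For a pattern of length $m$ it has at most $2^m$ states, while the
published lower bounds are polynomial and concern special patterns. We
determine its size for almost all patterns. On a fixed alphabet of
$s\geq2$ letters, the number of states is
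$m^{(1/2+o(1))\log_s m}$, both before and after minimisation.

The lower bound builds on the certificate method of Yao, as developed
for multiple pattern matching by Bassino, Rakotoarimalala and
Sportiello. We apply it to pairs of runs, and show that the automaton
almost never reaches the same state along two different histories.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The problem}

\subsection{Definition of the problem}

Let $\Sigma$ be a fixed alphabet of $s\geq2$ letters, and let
$w=w_1\cdots w_m\in\Sigma^m$ be the \emph{pattern}. As the pattern is
scanned from the right, we put
\[
v(x)=w_{m-x},\qquad 0\leq x<m .
\]
The \emph{text} is $\xi_{1-m}\,\xi_{2-m}\cdots$. All intervals below
are intervals of integers. In the \emph{alignment} $y\geq0$, the last
letter of the pattern lies at the text position $y$. The \emph{window}
of $y$ is $(y-m,y]$, and a position $z$ of the window faces the letter
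$v(y-z)$. An alignment is \emph{compatible} with a set of positions if
$\xi_z=v(y-z)$ for all those that lie in its window.

The algorithm that we study starts at the alignment $0$ and repeats the
following two steps.
\begin{itemize}
\item Read the rightmost position of the window that has not been read
  yet.
\item If this character is a mismatch, or completes an occurrence of
  $w$, move to the smallest larger alignment that is compatible with
  all the positions read so far. Otherwise, keep the same alignment.
\end{itemize}
At the alignment $y$, the \emph{state} of the algorithm is the set
\[
S=\{\,y-z \;:\; z\in(y-m,y] \text{ has been read}\,\}\subsetneq[0,m).
\]
The characters at these positions agree with the pattern. Hence the
shift and the next state depend only on $S$ and on the character just
read. The resulting finite machine is the \emph{Boyer--Moore automaton}
of $w$. For example, if $w={\tt aabab}$ and $\xi_0=\xi_1={\tt a}$, the
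first three alignments are $0$, $1$ and $4$, and they are entered in the
states $\varnothing$, $\{1\}$ and $\{3,4\}$.

Call $N(w)$ the number of states that are reached on some text. Call
$M(w)$ the least number of states of a deterministic machine that
receives the successive characters read by the algorithm and outputs,
after each of them, the length of the shift ($0$ if there is none).
Clearly $M(w)\leq N(w)\leq 2^m$. Our problem is to find the size of
these quantities for a typical pattern, and in particular to decide
whether they are polynomial in $m$.

Throughout, $w$ is uniform in $\Sigma^m$, $m$ is large enough, and
\[
T=\log_s m .
\]
We write \emph{w.h.p.}\ for `with probability tending to $1$ as
$m\to\infty$'. Implied constants depend only on $s$.

\subsection{The result and its implications}

\begin{theorem}\label{thm.main}
For every $s\geq2$ there is a constant $C$ such that, w.h.p.,
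\[
\frac{T^2}{2}-C\,T^{3/2}\log T
\;\leq\;\log_s M(w)\;\leq\;\log_s N(w)\;\leq\;
\frac{T^2}{2}+C\,T\log^2T .
\]
In particular, for almost all patterns, both $N(w)$ and $M(w)$ are
$m^{(1/2+o(1))\log_s m}$.
\end{theorem}

Thus the automaton is superpolynomial for almost every pattern, already
on two letters. No family of patterns of positive density admits
transition tables of polynomial size, and merging equivalent states does
not help. On the other hand, for almost every pattern the states can be
numbered with $O(\log^2m)$ bits, instead of the $m$ bits used in their
definition.

The constant $1/2$ has a simple heuristic explanation. Suppose that the
current window contains $r$ earlier alignments, each of which has left
one character behind. They can be placed in about $m^r$ ways. Each of
them had to be compatible with the characters left by the previous ones,
which imposes about $r^2/2$ conditions on $w$. The product
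$m^rs^{-r^2/2}$ is largest at $r=T$, where it equals $s^{T^2/2}$.

This computation leads quickly to the upper bound. The lower bound is
harder, because the shifts cannot be chosen. They are dictated by $w$,
and the text influences them only through the characters it supplies. We
have to show that this weak influence, accumulated over many windows,
spreads the runs over essentially as many states as the computation
allows.

The theorem also bounds the mean of $N(w)$ from below. We make no claim
on an upper bound for the mean, nor on the order of the maximum over
$w$, both of which may be governed by exceptional patterns.

\subsection{Previous results}

\noindent
{\bf Boyer--Moore automata.}\quad The original algorithm of Boyer and
Moore~\cite{BM} forgets what it has read whenever it shifts. The
automaton was proposed by Knuth, Morris and Pratt~\cite{KMP}, who left
open how large it really is. Baeza-Yates, Choffrut and Gonnet~\cite{BCG}
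formalised it, gave an algorithm for its construction, and proved bounds
on its size. Families of patterns with $\Theta(m^3)$ states are known,
and the experiments of Baeza-Yates, Bruy\`ere, Delgrange and
Scheihing~\cite{BBDS} led them to conjecture $\Omega(m^6)$ states for a
particular binary family. We know of no published superpolynomial lower
bound, and of no earlier determination of the size for random patterns.
By contrast, several algorithms that carry no characters from one window
to the next, including that of~\cite{BM}, are represented by automata of
polynomial size, as shown by Marschall and Passing~\cite{MP}.

\bigskip\noindent
{\bf Certificates.}\quad Yao~\cite{Yao} proved that, for almost all
patterns, $\Omega(n\log m/m)$ characters of a long random text of length
$n$ must be read. Bassino, Rakotoarimalala and Sportiello~\cite{BRS}
extended this to dictionaries, and our lower bound starts from the idea
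of their proof. They regard a run as a walk on the sets of read
positions, fix such a set, and average over the patterns. Alignments for
which all the differences between alignment and read position are
distinct, supplied by Yao's Counting Lemma, are compatible with the text
independently of each other. So it is exponentially unlikely that they
are all excluded, and a union bound over the sets of read positions
concludes.

We use this scheme on a different object. A shift certifies that all the
skipped alignments are excluded, and we take the union bound over pairs
of sequences of such certificates. The Counting Lemma keeps only one
alignment in $t^2$, when $t$ characters are known, and we cannot afford
this loss. We show instead that the read positions themselves have
distinct differences, and we keep nearly all the alignments by means of
Suen's inequality~\cite{Suen,Janson}.

\bigskip\noindent
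{\bf Random Cayley graphs.}\quad Our upper bound is a count of cliques
in random Cayley graphs. Bounding such cliques through subsets with many
distinct sums or differences is an idea that goes back at least to
Agarwal, Alon, Aronov and Suri~\cite{AAAS}; see also
Green~\cite{Green}. We shall quote a theorem of Conlon, Fox, Pham and
Yepremyan~\cite{CFPY}.

Section~\ref{sec.states} describes the states. The two bounds are proven
in Sections~\ref{sec.ub} and~\ref{sec.lb}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The states of the automaton}\label{sec.states}

Say that a set $D\subseteq[1,m)$ is \emph{coherent} if there are letters
$(a_d)_{d\in D}$ such that $v(d'-d)=a_d$ for all $d<d'$ in $D$. Subsets
of coherent sets are coherent.

\begin{proposition}\label{prop.shape}
Every reachable state has the form
\[
S=[0,j)\;\cup\;\bigcup_{d\in D}\big(m-d+[0,l_d)\big),
\]
where $0\leq j<m$, the set $D$ is coherent, $1\leq l_d\leq d$, and
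$v(x)=v(m-d+x)$ for $0\leq x<l_d-1$.
\end{proposition}

\noindent{\it Proof.}
Translate the coordinates so that the current alignment is $m$, and let
$D$ be the set of alignments visited in $[1,m)$. Characters read at
earlier alignments lie outside the current window. The position $d$ is
read at the alignment $d$, and all later visited alignments are
compatible with it. So $D$ is coherent, with $a_d=\xi_d$.

When the automaton leaves $d\in D$, it knows the whole interval that goes
from the last position read up to $d$. This interval contains everything
read at $d$, and all its characters, except possibly the leftmost one,
agree with the alignment $d$. Let $l_d$ be the length of its intersection
with the current window. As these characters also agree with the
alignment $m$, we get $v(x)=\xi_{d-x}=v(m-d+x)$ for $x<l_d-1$. Finally,
if $j$ is the least integer of $[0,m)\setminus S$, the positions read at
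the current alignment are accounted for by $[0,j)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The upper bound}\label{sec.ub}

\begin{proposition}\label{prop.UB}
W.h.p., $\log_sN(w)\leq T^2/2+O(T\log^2T)$.
\end{proposition}

We use the following result \cite[Theorem 1.1]{CFPY}. Fix $0<p<1$. In a
group of order $n$, put each pair $\{g,g^{-1}\}$, $g\neq1$, in a
generating set independently with probability $p$. Then, with probability
tending to $1$ as $n\to\infty$, the Cayley graph has clique number
$O_p(\log n\log\log n)$.

\medskip\noindent{\it Proof of Proposition~\ref{prop.UB}.}
For a letter $a$, the set $\{\pm x: 1\leq x<m,\ v(x)=a\}$ defines such a
graph on $\mathbb{Z}/(2m-1)\mathbb{Z}$, with $p=1/s$. In a coherent set,
the elements $d$ with $a_d=a$ form a clique of this graph. So, w.h.p.,
every coherent set has at most $n_0=O(T\log T)$ elements.

Call a set \emph{Sidon} if its positive differences are distinct. A given
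Sidon set of size $r$ is coherent with probability at most
$s^{r-r(r-1)/2}$. The expected number of coherent Sidon sets is thus at
most
\[
\sum_{r\geq0}s^{\,r(T+3/2)-r^2/2}=O\big(s^{(T+3/2)^2/2}\big).
\]
By Markov's inequality there are, w.h.p., at most $s^{T^2/2+2T}$ of them.
Let $D$ be coherent, and let $A$ be a maximal Sidon subset of $D$. Every
$d\in D\setminus A$ is of the form $x+x'-x''$ or $(x+x')/2$, with
$x,x',x''\in A$. Hence at most $(2n_0^3+1)^{n_0}$ sets $D$ correspond to
a given $A$.

For $\delta\geq1$ and $k+\delta\leq m$, the equalities
$v(x)=v(x+\delta)$, $0\leq x<k$, hold with probability $s^{-k}$. Take
$k=\lceil2T\rceil$ and sum over $\delta$. We find that, w.h.p., all the
lengths $l_d$ in Proposition~\ref{prop.shape} are at most
$\lceil2T\rceil$. Altogether,
\[
N(w)\leq m\cdot s^{T^2/2+2T}\,(2n_0^3+1)^{n_0}\,\lceil2T\rceil^{n_0}
=s^{T^2/2+O(T\log^2T)} . \qed
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
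\section{The lower bound}\label{sec.lb}

\begin{proposition}\label{prop.LB}
W.h.p., $\log_sM(w)\geq T^2/2-O(T^{3/2}\log T)$.
\end{proposition}

We shall define a large family of runs, show that each of them is
w.h.p.\ well behaved, and bound the probability that two of them end in
the same state.

\subsection{Reduction to scripted texts}

Set
\begin{gather*}
j_0=\lceil T/10\rceil,\qquad R=\lceil\sqrt T\,\rceil,\qquad
U=\lceil2T\rceil,\\
\ell=\lceil T^3\rceil,\qquad K=T^5,\qquad \lambda=\log_sK=O(\log T).
\end{gather*}
The word $v(0)\cdots v(j_0-2)$ has period $\delta$ with probability
$s^{-(j_0-1-\delta)}$, so w.h.p.
\begin{equation}\label{eq.aper}
v(0)\cdots v(j_0-2)\text{ has no period }\delta\leq j_0/2 .
\end{equation}
From now on we fix values of $v$ on $[0,j_0)$ that satisfy
(\ref{eq.aper}), and all probabilities are conditional on them. The other
values of $v$ remain independent and uniform. We refer to the indices
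$x\in[0,m)$ as \emph{variables}.

A \emph{script} is a sequence $(j_1,\ldots,j_\ell)\in\{1,2\}^\ell$ in
which $j_k=2$ is allowed only when $R$ divides $k$ and
$(R+1)U\leq k<\ell-U$. The set $\cC$ of scripts has size
$2^{\Theta(T^{5/2})}$. All the estimates below are uniform in the scripts
and in the fixed values of $v$.

As no position is read twice, we may choose the text while the automaton
runs. Fix a permutation $a\mapsto a^+$ of $\Sigma$ without fixed points.
Given a script, at the $k$-th alignment $d_k$ (with $d_0=0$) we supply
$j_k-1$ matches followed by a mismatch:
\begin{equation}\label{eq.text}
\xi_{d_k-x}=v(x)\quad(0\leq x<j_k-1),\qquad
\xi_{d_k-j_k+1}=v(j_k-1)^+ .
\end{equation}
We call $(d_k-j_k,d_k]$ the \emph{block} $k$. The prescription makes sense
as long as the gaps $d_k-d_{k-1}$ are at least $2$, and we shall abandon a
run before this fails. Note that the characters in (\ref{eq.text}) depend
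only on the script and on the fixed values of $v$.

Now let $D=(d_0,\ldots,d_n)$, with $d_0=0$ and $n\leq\ell$, be any
increasing sequence with gaps at least $2$, and fill its blocks as in
(\ref{eq.text}). At an alignment $y$, the block $k$ faces the interval
\[
J_k(y)=y-d_k+[0,j_k).
\]
For $y\geq1$, define
\begin{gather*}
V(y)=[0,m)\cap\bigcup_{k:\,d_k<y}J_k(y),\qquad t(y)=|V(y)|,\\
p(y)=s^{-t(y)},\qquad H(y)=\sum_{x=1}^{y}p(x),
\end{gather*}
and $H(0)=0$. These objects depend only on the terms of $D$ smaller than
$y$. The block $k$ is \emph{complete at $y$} if $d_k<y$ and
$J_k(y)\subseteq[0,m)$.

Let $C_y$ be the event that $y$ is compatible with the blocks $k$ such
that $d_k<y$. It prescribes the values of the variables in $V(y)$. For
$Y\geq d_n$, put
\[
F(D)=\bigcap_{i=1}^nC_{d_i},\qquad
E(D,Y)=F(D)\cap\bigcap_{1\leq y\leq Y,\ y\notin D}\overline{C_y}\, .
\]
Then $E(D,Y)$ is the event that the alignments visited in $[0,Y]$ are
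exactly those of $D$. Given $F(D)$, the variables with prescribed values
are those of
\[
\Phi(D)=[0,j_0)\cup\bigcup_{i=1}^nV(d_i).
\]

\begin{definition}
The sequence $D$ is \emph{generic} if
\[
|d_{i_1}+d_{i_2}+d_{i_3}-d_{k_1}-d_{k_2}-d_{k_3}|>2j_0
\]
whenever the multisets $\{i_1,i_2,i_3\}$ and $\{k_1,k_2,k_3\}$ are
different. A pair $(D,Y)$ with $Y\geq d_n$ is \emph{regular} if
\begin{itemize}
\item[\rm(R1)] $D$ is generic;
\item[\rm(R2)] $d_i-d_{i-1}\geq s^{t(d_i)}/K$ for $1\leq i\leq n$;
\item[\rm(R3)] $H(Y)\leq K$.
\end{itemize}
The run of a script is \emph{regular} if $E(D,d_\ell)$ holds for some
regular pair $(D,d_\ell)$ with $n=\ell$. Its \emph{final state} is then
$V(d_\ell)$.
\end{definition}

By repeating the index $0$, we see that genericity also applies to
multisets of one or two indices. Initial parts of regular pairs are
regular.

\subsection{The window of a regular run}

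Conditions (R2) and (R3) say that the shifts are neither too short nor too
long for the number of known characters. We now show that this forces the
window to remain well filled. The argument is deterministic.

\begin{lemma}\label{lem.window}
There is an integer $q=T-O(\sqrt T\log T)$, with $q\leq T$, such that the
following holds whenever $(D,Y)$ is regular and $1\leq y\leq Y+1$.
\begin{itemize}
\item[\rm(a)] We have $T/10\leq t(y)\leq T+\lambda+2$, and
  $d_{i+U}-d_i\geq m$ for $0\leq i\leq n-U$.
\item[\rm(b)] If $y\geq m/2$, at least $T/9$ blocks are complete at $y$.
\item[\rm(c)] If $y\geq(R+1)m$, at least $q$ blocks are complete at $y$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.}
If $d_i-d_{i-1}<m$, then (R2) gives $t(d_i)\leq T+\lambda$. Otherwise
$t(d_i)=0$. With the convention $d_{n+1}=\infty$, we have $t(y)\leq j_0$
for $y\leq d_1$, and
\begin{equation}\label{eq.step}
t(y)\leq t(d_i)+2\qquad\text{for } i\geq1,\quad d_i\leq y\leq d_{i+1}.
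\end{equation}
This proves the upper bound in (a). If $d_{i+U}-d_i<m$, then
$t(d_{i+U})\geq U$, which exceeds that bound. The lower bound in (a) holds
for $y<m/2$ because the block $0$ is complete, and for larger $y$ it
will follow from (b).

Let $\nu(y;x)$ be the number of positions of $[y-x,y)$ that belong to a
block. Then $t(y)\leq\nu(y;m)\leq t(y)+2$. Let $L\geq1$ be an integer with
$2L<y$. By (R3), some $x\in(L,2L]$ satisfies
$t(y-x)\geq\log_sL-\lambda$. On the other hand,
\[
t(y-x)\leq\nu(y-x;m)=\nu(y;m)-\nu(y;x)+\nu(y-m;x).
\]
It follows that
\begin{equation}\label{eq.drop}
\nu(y-m;2L)\geq\nu(y;L)+\log_sL-\lambda-2-t(y).
\end{equation}

Next we claim that
\begin{equation}\label{eq.back}
t(y-m)\leq\max\{j_0,\;t(y)+2\lambda+9\}\qquad\text{for } y>m .
\end{equation}
Take $L=\lceil s^{t(y)+\lambda+5}\rceil$, so that
$\log_s(2L)\leq t(y)+\lambda+7$. If $2L\geq y$, then
$T\leq t(y)+\lambda+7$, and the claim follows from the upper bound in (a).
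Otherwise (\ref{eq.drop}) gives $\nu(y-m;2L)\geq3$. Let $i$ be the last
block that has a position smaller than $y-m$. If $i=0$, then
$t(y-m)\leq j_0$. If $i\geq1$, this block has at most two positions. Hence
$d_i\leq y-m\leq d_{i+1}$, and an earlier block meets $[y-m-2L,y-m)$. Thus
$d_i-d_{i-1}\leq2L$, and (R2) and (\ref{eq.step}) give (\ref{eq.back}).

For (b), apply (\ref{eq.drop}) with $L=\lfloor m/5\rfloor$, to get
\[
\nu(y-m;2L)\geq T-\lambda-5-t(y).
\]
The left-hand side is at most $j_0$ if $y\leq m$, and at most $t(y-m)+2$
if $y>m$. By (\ref{eq.back}), in both cases
$t(y)\geq T/2-O(\lambda)\geq T/3$. The number of complete blocks is then
at least $(T/3-j_0-1)/2\geq T/9$.

For (c), put $y_k=y-km$ for $0\leq k\leq R$. As $t(y)\geq T/3>j_0$,
iterating (\ref{eq.back}) gives $t(y_k)\leq t(y)+k(2\lambda+9)$. Let
$L_0=\lfloor m2^{-R}\rfloor$. Apply (\ref{eq.drop}) at $y_k$ with
$L=2^kL_0$, for $0\leq k<R$, and add the inequalities. The result is
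\[
T+\lambda+4\;\geq\;\nu(y_R;2^RL_0)\;\geq\;
R\,\big(T-t(y)\big)-O(R^2\lambda).
\]
Therefore $t(y)\geq T-O(\sqrt T\log T)$. By (a), the blocks counted by
$t(y)$ are at most $U$ consecutive ones, and the block $0$ is not among
them. At most $U/R+1$ of them have length $2$, and at most one is
incomplete. This proves (c). \qed

\subsection{Reduction to a problem on overlaps}

The events $C_y$ are correlated only through the variables that they
share, and genericity limits this sharing.

Let $D$ be generic. The set $\Phi(D)$ is contained in the union of the
intervals $J_k(d_i)$, where $k<i$ or $k=i=0$. We call them the
\emph{segments} of $D$. Their left ends $d_i-d_k$ differ pairwise by more
than $2j_0$, and their lengths are at most $j_0$. In particular
$[0,j_0),V(d_1),\ldots,V(d_n)$ are pairwise disjoint, and
\begin{equation}\label{eq.F}
\PP[F(D)]=\prod_{i=1}^np(d_i).
\end{equation}
For a fixed $y'$, the left ends of the intervals $J_r(y')$,
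$0\leq r\leq n$, also differ pairwise by more than $2j_0$.

\begin{lemma}\label{lem.overlap}
Let $D$ be generic, and let $y$ and $y'$ be positive integers.
\begin{itemize}
\item[\rm(a)] If $y\notin D$, then $J_k(y)\subseteq\Phi(D)$ for at most
  two indices $k$.
\item[\rm(b)] If $y\neq y'$, then $J_k(y)\subseteq V(y')$ for at most one
  index $k$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.}
(a) If $J_k(y)\subseteq\Phi(D)$, then $J_k(y)$ lies in a single segment
$J_r(d_i)$. We have $r\neq k$, since otherwise the two intervals would
have the same length, and $y=d_i$. Moreover
$y-(d_k+d_i-d_r)\in[0,j_0)$. If $(k',i',r')$ is another such triple,
genericity gives the equality of multisets $\{k,i,r'\}=\{k',i',r\}$. As
$k'\neq r'$, we obtain $k'\in\{k,i\}$.

(b) In the same way, $J_k(y)\subseteq J_r(y')$ for some $r\neq k$, and
$y-y'-(d_k-d_r)\in[0,j_0)$. A second such pair $(k',r')$ satisfies
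$\{k,r'\}=\{k',r\}$, so that $k'=k$. \qed

\begin{lemma}\label{lem.fresh}
Let $(D,Y)$ be regular, and let $y,y'\in[1,Y+1]\setminus D$ be distinct.
\begin{itemize}
\item[\rm(a)] We have $\PP[C_y\mid F(D)]\leq m^{-1/20}$.
\item[\rm(b)] If $V(y)$ and $V(y')$ avoid $[0,j_0)$, then
  $\PP[C_y\mid C_{y'}]\leq m^{-1/20}$.
\end{itemize}
Part {\rm(a)} holds for every $y\in[1,Y+1]\setminus D$, with no reference
to $y'$.
\end{lemma}

\noindent{\it Proof.}
In both cases it suffices to show that either $C_y$ contradicts the
conditioning, or at least $T/20$ variables of $V(y)$ are not prescribed by
it. If $y\geq m/2$, Lemmas~\ref{lem.window}(b) and~\ref{lem.overlap}
provide at least $T/9-2$ such variables, in distinct blocks.

If $y<m/2$, then $J_0(y)=[y,y+j_0)$ is contained in $V(y)$. It meets at
most one of the segments of $D$ in case (a), and at most one of the
intervals $J_r(y')$ in case (b). If it meets none, or one of length at
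most $2$, then $j_0-2$ of its variables are free. Otherwise it meets an
interval $[u,u+j_0)$, with $u\neq y$, on which the conditioning imposes
$v(u+x)=v(x)$ for $0\leq x<j_0-1$. The event $C_y$ imposes the same at
$y$. If $|u-y|\leq j_0/2$, these two conditions together contradict
(\ref{eq.aper}). If not, at least $j_0/2\geq T/20$ variables are free.
\qed

\subsection{Estimates for one run}

\begin{proposition}\label{prop.one}
The run of a given script is regular with probability $1-o(1)$.
\end{proposition}

\noindent{\it Proof.}
Let $(D,Y)$ be regular. We apply Lemma~\ref{lem.suen}, proven in the
appendix, to $F(D)$ and to the events $C_y$ with $y\leq Y$, $y\notin D$.
Its hypotheses follow from (R3) and from Lemmas~\ref{lem.window}(a)
and~\ref{lem.fresh}(b), together with the following remark. The blocks
have $T^{O(1)}$ positions $z$ in total, and a variable $x$ belongs to
$V(y)$ only if $y=x+z$ for one of them. The terms $y\in D$ contribute at
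most $\ell m^{-1/10}=o(1)$ to $H(Y)$. Using (\ref{eq.F}), we get
\begin{equation}\label{eq.dom}
\PP[E(D,Y)]\leq2\,e^{-H(Y)}\prod_{i=1}^np(d_i).
\end{equation}
Put $\pi(D)=e^{-H(d_n)}\prod_{i=1}^n p(d_i)$. The same lemma, applied with
$F(D)\cap C_{Y+1}$ in place of $F(D)$, gives
\begin{equation}\label{eq.dom2}
\PP[E(D,Y)\cap C_{Y+1}]\leq2\,\pi(D)\,\PP[C_{Y+1}\mid F(D)].
\end{equation}

We now sum these bounds over $D$. For $\theta>0$ and $y>d_n$, the quantity
$p(y)e^{-\theta H(y)}$ is at most the integral of $e^{-\theta u}$ between
$H(y-1)$ and $H(y)$. Hence
\begin{equation}\label{eq.sum}
\sum_{y>d_n}p(y)\,e^{-\theta(H(y)-H(d_n))}\leq\frac1\theta .
\end{equation}
By induction on $n$, the sum of $e^{-\theta H(d_n)}\prod_ip(d_i)$ over the
sequences with $n$ gaps is at most $\theta^{-n}$. In particular,
\begin{equation}\label{eq.mass}
\sum_{D\text{ with $n$ gaps}}\pi(D)\leq1 .
\end{equation}

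Examine the integers $1,2,\ldots$ in turn, starting from the regular pair
$((0),0)$. If the run is not regular, there is a regular pair $(D,Y)$, with
$n<\ell$, such that $E(D,Y)$ holds and one of the following occurs at
$y=Y+1$.

(i) \emph{We have $H(y)>K$.} For a given $D$, this determines $Y$, and
$H(Y)>K-1$. By (\ref{eq.dom}) and the case $\theta=1/2$ above, the total
probability is at most $2e^{-(K-1)/2}\sum_{n<\ell}2^n=o(1)$.

(ii) \emph{The event $C_y$ holds, and appending $y$ to $D$ destroys
genericity.} Then one of $y$, $2y$, $3y$ lies within $2j_0$ of a signed
sum of at most five terms of $D$. For a given $D$, this leaves $T^{O(1)}$
values of $y$. By (\ref{eq.dom2}), (\ref{eq.mass}) and
Lemma~\ref{lem.fresh}(a), the total probability is at most
$T^{O(1)}m^{-1/20}=o(1)$.

(iii) \emph{The event $C_y$ holds, appending $y$ preserves genericity, and
$y-d_n<s^{t(y)}/K$.} Here
\[
\PP[C_y\mid F(D)]=p(y)<\frac1{K(y-d_n)},
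\]
and $y-d_n<m$ because $t(y)>0$. By (\ref{eq.dom2}) and (\ref{eq.mass}),
the total probability is at most $2\ell(1+\ln m)/K=o(1)$. \qed

\subsection{Estimates for two runs}

\begin{proposition}\label{prop.two}
There is a constant $C_1>0$ such that, for any two distinct scripts, the
probability that both runs are regular and have the same final state is at
most
\[
\eta=s^{-T^2/2+C_1T^{3/2}\log T}.
\]
\end{proposition}

\noindent{\it Proof.}
We use primes for the objects attached to the second script. Let $b$ be
the first index at which the scripts differ. Consider two regular runs,
with alignments $D$ and $D'$. Then $d_i=d'_i$ for $i\leq b$, and the blocks
$k<b$ are common. At the position $d_b$ the two texts \emph{differ}, since
one has $v(0)$ and the other has $v(0)^+$. Moreover $b<\ell-U$, and
$d_b\geq(R+1)m$ by Lemma~\ref{lem.window}(a).

\medskip\noindent{\bf Tied indices.}\quad
Let
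\[
W=\{d_{i_1}+d_{i_2}-d_{i_3}-d_{i_4}\;:\;
0\leq i_1,i_2,i_3,i_4\leq\ell\}+[-2j_0,2j_0].
\]
Call an index $i>b$ \emph{tied} if $d'_i-d'_k\in W$ for some $k<i$. Given
$D$ and $d'_0,\ldots,d'_{i-1}$, only $T^{O(1)}$ values of $d'_i$ make $i$
tied. If $i>b$ is not tied, then $V'(d'_i)$ is disjoint from $\Phi(D)$,
because $\Phi(D)-[0,j_0)\subseteq W$.

Suppose that the final states are equal. By Lemma~\ref{lem.window}(c) and
genericity, the first $q$ maximal intervals of $V(d_\ell)$ have left ends
$d_\ell-d_{\ell-k}$, for $1\leq k\leq q$, and similarly for the second
run. So the last $q$ gaps of the two runs coincide. As $q\leq U$, the last
$q$ indices exceed $b$, and they are all tied. Put
\[
h=q-R-3=T-O(\sqrt T\log T).
\]
Let $n$ be the $h$-th tied index, and truncate $D'$ to
$(d'_0,\ldots,d'_n)$. It suffices to bound the sum of
\begin{equation}\label{eq.joint}
\PP\big[E(D,d_\ell)\cap E'(D',d'_n)\big]
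\end{equation}
over the regular pairs $(D,d_\ell)$ and $(D',d'_n)$ that agree up to the
index $b$ and for which $n$ is the $h$-th tied index.

\medskip\noindent{\bf Overlaps between the runs.}\quad
Let $d_b<y\leq d'_n$, and let $f\leq h-1$ be the number of tied indices $i$
with $d'_i<y$. Let $(G,\Psi)$ be either $(F(D),\Phi(D))$, or
$(C_{y'},V(y'))$ for some $y'\in(d_b,d_\ell]$. We claim that
\begin{equation}\label{eq.cross}
G\cap C'_y=\varnothing\qquad\text{or}\qquad
|V'(y)\setminus\Psi|\geq q-f-4 .
\end{equation}
By Lemma~\ref{lem.window}(c), at least $q$ blocks of the second run are
complete at $y$. We count those for which $J'_k(y)\subseteq\Psi$.

Suppose that $b<k<k'$ are two of them. Then
$d'_{k'}-d'_k\in\Psi-\Psi\subseteq W$, so $k'$ is tied. Hence at most $f+1$
of them have $k>b$. At most one has $k=b$.

Suppose now that some block $k<b$ is complete at $y$. Then the position
$d_b$ lies in the window of $y$. If $y\in D$ in the first case, or $y=y'$
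in the second, the events $G$ and $C'_y$ prescribe different values for
$v(y-d_b)$, and their intersection is empty. Otherwise we note that
$J'_k(y)=J_k(y)$ for $k<b$, and Lemma~\ref{lem.overlap} shows that at most
two of these intervals lie in $\Psi$.

Each of the remaining complete blocks provides a variable outside $\Psi$,
and (\ref{eq.cross}) follows.

\medskip\noindent{\bf The union bound.}\quad
Let $F=F(D)\cap F'(D')$, which we may assume to be nonempty. The sets
$V'(d'_i)$ are pairwise disjoint. By (\ref{eq.F}) and the first case of
(\ref{eq.cross}),
\[
\PP[F]\leq\prod_{i=1}^{\ell}p(d_i)
\prod_{\substack{b<i\leq n\\ i\text{ not tied}}}p'(d'_i)\;
\prod_{f=0}^{h-1}s^{-(q-f-4)} .
\]
Apply Lemma~\ref{lem.suen} to $F$, with
$\Phi=\Phi(D)\cup\Phi'(D')$, and to the family formed by
\[
C_y\quad(1\leq y\leq d_\ell,\ y\notin D)
\qquad\text{and}\qquad
C'_y\quad(d_b<y\leq d'_n,\ y\notin D').
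\]
Only the hypothesis on pairs needs a new verification. For two events of
the same run it follows from Lemma~\ref{lem.fresh}(b). This includes the
pairs $C_{y'},C'_y$ with $y'\leq d_b$, since then $C_{y'}=C'_{y'}$. For the
other pairs it follows from the second case of (\ref{eq.cross}), as
$q-f-4\geq R\geq\sqrt T$. Thus (\ref{eq.joint}) is at most
\[
2\,\pi(D)\prod_{\substack{b<i\leq n\\ i\text{ not tied}}}
p'(d'_i)\,e^{-(H'(d'_i)-H'(d'_{i-1}))}\;
\prod_{f=0}^{h-1}s^{-(q-f-4)},
\]
where we have dropped the exponential factors of the tied indices.

There are at most $\ell^h$ choices for the set of tied indices. Fix it, and
sum over $d'_n,d'_{n-1},\ldots,d'_{b+1}$, in this order. An index that is
not tied contributes a factor at most $1$, by (\ref{eq.sum}). A tied index
has $T^{O(1)}$ possible values. Finally sum over $D$, using
(\ref{eq.mass}). As $q-4\geq h$, the total is at most
\[
T^{O(h)}\,s^{-\sum_{f<h}(q-f-4)}\leq T^{O(T)}\,s^{-h^2/2}
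=s^{-T^2/2+O(T^{3/2}\log T)} . \qed
\]

\medskip\noindent{\it Proof of Proposition~\ref{prop.LB}.}
By Proposition~\ref{prop.one} and Markov's inequality, w.h.p.\ at least
half of the scripts have a regular run. By Proposition~\ref{prop.two},
w.h.p.\ at most $T\eta|\cC|^2$ ordered pairs of distinct scripts have
regular runs with the same final state. We have $|\cC|\geq1/\eta$. The
Cauchy--Schwarz inequality then shows that the number of distinct final
states of regular runs is at least
\[
\frac{(|\cC|/2)^2}{|\cC|+T\eta|\cC|^2}\geq\frac1{8T\eta}
=s^{T^2/2-O(T^{3/2}\log T)} .
\]

Now take any machine as in the definition of $M(w)$. In every regular run,
a single character, always $v(0)^+$, is read at each of the alignments
$d_{\ell-U},\ldots,d_{\ell-1}$. So the state of the machine on arrival at
$d_{\ell-U}$ determines the last $U$ shifts. These shifts determine the
final state, because $d_\ell-d_{\ell-U}\geq m$ by
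Lemma~\ref{lem.window}(a). Hence $M(w)$ is at least the number of distinct
final states. Since (\ref{eq.aper}) holds w.h.p., the proposition is
proven. \qed

\medskip
Theorem~\ref{thm.main} follows from Propositions~\ref{prop.UB}
and~\ref{prop.LB}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{A bound on nearly independent events}

We use Suen's inequality~\cite{Suen} in the form given by Janson
\cite[Theorem~2]{Janson}. Let $(A_\alpha)$ be a finite family of events
with a dependency graph $\sim$, which means that two disjoint subfamilies
with no edge between them are independent. Put
\[
\mu=\sum_\alpha\PP[A_\alpha],\qquad
\Delta=\sum_{\{\alpha,\beta\}:\,\alpha\sim\beta}\PP[A_\alpha\cap A_\beta],
\qquad
\delta=\max_\alpha\sum_{\beta\sim\alpha}\PP[A_\beta].
\]
Then the probability that no $A_\alpha$ occurs is at most
$\exp(-\mu+\Delta e^{2\delta})$.

The next lemma is stated in the probability space of Section~\ref{sec.lb}.

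\begin{lemma}\label{lem.suen}
Let $F$ be an event determined by a set $\Phi\supseteq[0,j_0)$ of
$T^{O(1)}$ variables. Let each event $A_\alpha$ of a finite family
prescribe the values of a set $V_\alpha$ of $T^{O(1)}$ variables, and put
$p_\alpha=s^{-|V_\alpha|}$. Suppose that
\begin{itemize}
\item each variable belongs to $T^{O(1)}$ of the sets $V_\alpha$;
\item $p_\alpha\leq m^{-1/10}$ for all $\alpha$, and
  $\sum_\alpha p_\alpha\leq2K$;
\item $\PP[A_\alpha\cap A_\beta]\leq s^{-\sqrt T}(p_\alpha+p_\beta)$
  whenever $\alpha\neq\beta$ and both $V_\alpha$ and $V_\beta$ avoid
  $\Phi$.
\end{itemize}
Then
\[
\PP\Big[F\cap\bigcap_\alpha\overline{A_\alpha}\,\Big]\leq
(1+o(1))\,\PP[F]\,\exp\Big(-\sum_\alpha p_\alpha\Big).
\]
\end{lemma}

\noindent{\it Proof.}
Discard the events for which $V_\alpha$ meets $\Phi$. This can only
increase the left-hand side. There are $T^{O(1)}$ such events, so
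$\sum_\alpha p_\alpha$ decreases by at most $T^{O(1)}m^{-1/10}=o(1)$. The
remaining events are jointly independent of $F$, and satisfy
$\PP[A_\alpha]=p_\alpha$. Join two of them when they share a variable.
This defines a dependency graph of maximum degree $T^{O(1)}$. Therefore
\[
\delta\leq T^{O(1)}m^{-1/10}=o(1),\qquad
\Delta\leq T^{O(1)}s^{-\sqrt T}\cdot2K=o(1),
\]
and Suen's inequality gives the result. \qed

\end{document}
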